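\documentclass[twocolumn,amsmath,amssymb,nofootinbib,eqsecnum,pre]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pf}{{\it Proof --- }}
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}
\title{Order by disorder in the classical dimer model on the isotropic triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Close-packed dimers on the triangular lattice, with an attraction $u$ between
parallel dimers on every plaquette, have infinitely many ground states.
Transfer matrix calculations on narrow cylinders have suggested that thermal
fluctuations choose among them. We prove such a selection on the infinite
lattice. As $u\to\infty$, the logarithm of the partition function per site is
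$u/2+(\frac12+o(1))e^{-u}$, so the activation energy is half the cost of a
plaquette flip. Every zero-temperature limit of equilibrium states consists of
straight parallel columns, whose dimer orientations are independent given
their mean. The line-shifted states that dominate on narrow cylinders do not
survive. The mechanism is a long-range hopping of the columns.
\end{abstract}

\maketitle

\section{Introduction}

Classical dimer coverings describe frustrated magnets and, through the
construction of Rokhsar and Kivelson~\cite{RK}, the ground states of quantum
dimer models. Without interactions they are critical on the square lattice and
form a short-range liquid on the triangular lattice~\cite{MS,FMS}. On the
square lattice, an attraction between parallel dimers drives a transition to a
columnar crystal~\cite{Alet}, and the weakly interacting regime is
rigorously understood~\cite{GMT}.

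Trousselet, Pujol, Alet and Poilblanc~\cite{TPAP} extended the interacting
model to the triangular lattice, with couplings $u$ on square plaquettes and
$v$ on the others. For small $v/u$ their transfer matrix results show a liquid,
a critical and a columnar phase. The isotropic point $v=u$ was left open. There,
lines of dimers can be shifted and columns can be flipped at no cost~\cite{MS}.
Reference~\cite{TPAP} proposed that this degeneracy is lifted by order by
disorder~\cite{Villain}, by analogy with the selection of twelve columnar
states in the quantum model. Its numerical evidence came from cylinders of width
at most $12$, on which the line shifts dominate. In simulations of related dimer
wave functions, Herdman and Whaley~\cite{HW} met both row-dominated and
column-dominated regimes, and suggested that entropy may favor kinked columns.
To our knowledge, neither the low-temperature free energy of the infinite
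system nor the selected states have been determined.

The usual theory of selection compares the local excitations of the ground
states~\cite{BS}. Here all ground states have the same number of flippable
plaquettes, and the relevant excitations turn out to have unbounded size.
Sliding degeneracies are known to give fractional powers in formal
expansions~\cite{RD}. They have been treated rigorously for monomer-dimer
models~\cite{JL,He} and for hard squares~\cite{HP}, by expansion around
decoupled chains or by reflection positivity. We know of no way to apply either
tool to the present model.

In this paper we obtain the exact leading correction to the ground-state free
energy and prove that fluctuations select straight columns. We do not prove
that the ordering temperature is positive, and we do not address the critical
phase at small $v/u$. Section~\ref{model} states the result.
Section~\ref{moves} describes the excitations and derives a lower bound from a
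discrete version of Hammersley's process~\cite{AD,BEGG}. In that process all
trajectories are determined by the points at which particles land.
Sections~\ref{tame} and~\ref{upper} develop an analogue of this property for
arbitrary dimer coverings, which gives the matching upper bound.
Section~\ref{select} identifies the selected states and Sec.~\ref{concl}
discusses what remains open. Two geometric lemmas are proved in the Appendix.

\section{\label{model}The isotropic model and its ground states}

{\it Stacks and ends --- }
The site $(i,j)$ is $i{\bf e}_1+j{\bf e}_2$, where ${\bf e}_1$ is horizontal
and ${\bf e}_2$ is at $60^\circ$; we call $j$ its row. The vectors
$$f_A=(1,0),\qquad f_B=(0,-1),\qquad f_C=(-1,1)$$
point at $0^\circ$, $240^\circ$ and $120^\circ$. ``Up to symmetry'' refers to
translations and to the six isometries that permute these vectors. The
\emph{inversion} $x\mapsto-x$ is always mentioned separately. The letters
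$a,b,c$ stand for $A,B,C$ in some order, and $D(y,r)$ is the disc of center $y$
and radius $r$.

A dimer parallel to $f_a$, and each of its sites, has \emph{color} $a$. Each
dimer has two \emph{apexes}, the common neighbors of its sites. If an apex has
the color of the dimer, the two dimers involved are opposite sides of a
plaquette, and we say that they form a \emph{step}. Otherwise the dimer and the
apex form an \emph{end}. An end with dimer color $a$ and apex color $b$ is
\emph{positive} if the vector from the apex to the middle of the dimer has a
positive component along $f_c$, and \emph{negative} otherwise. Inversion
reverses this sign.

Steps link dimers into chains, called \emph{stacks}. Drawn through the midpoints
of their dimers, stacks do not cross. A stack without ends is a
\emph{through-stack}. An $A$-stack, read upward, is a word in the steps $\sL$
(direction $120^\circ$) and $\sR$ (direction $60^\circ$).

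When we compare $A$- and $B$-stacks, ``upward'' means along $f_C$, and a step not
parallel to $f_C$ is a \emph{jog}. Going upward, a jog carries an $A$-stack one
lattice line to the right and a $B$-stack one line to the left. The distance
between an $A$-stack and a $B$-stack is therefore monotone.

{\it Free energy --- }
We set $T=1$ and give each step the weight $e^u$. This is the model of
Ref.~\cite{TPAP} at $z_D=1$, $v=u$. A covering of $N$ sites with $E$ ends has
$(N-E)/2$ steps, up to boundary terms. Its weight is thus proportional to
$t^{E/2}$, where
$$t=e^{-u}.$$
For a translation-invariant measure $\mu$ on coverings, let $S(\mu)$ and $n(\mu)$
be the entropy and the number of ends per site, and put
\begin{equation}
\psi_u(\mu)=S(\mu)-\frac u2\,n(\mu).
\end{equation}
Let $Z$ be the total weight of the patterns that coverings of the plane induce
on a large box. By the variational principle~\cite{Ruelle}, $N^{-1}\ln Z$
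tends to $u/2+\psi(u)$, with $\psi(u)=\max_\mu\psi_u(\mu)$. The maximizers are the
\emph{equilibrium states}.

{\it Ground states --- }
Ground states are coverings without ends. Two families matter here.
In a \emph{pure state} all stacks are translates of one stack, whose word is
arbitrary. These are the line-shifted states. In a \emph{stripe state} along
$f_c$, the lattice lines parallel to $f_c$ are paired into columns, and each
column holds a straight stack of color $a$ or $b$. These are the
column-flipped states. The two families intersect in the twelve columnar states.

Let $\nu_{c,\phi}$ be the random stripe state along $f_c$ in which the two
pairings are equally likely and the columns independently have color $b$ with
probability $\phi$.

\begin{theorem}\label{main}
As $u\to\infty$,
\begin{equation}\label{free}
\psi(u)=\left(\tfrac12+o(1)\right)e^{-u}.
\end{equation}
Let $\mu_u$ be equilibrium states or, more generally, translation-invariant
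measures with $\psi_u(\mu_u)\ge(\frac12-o(1))e^{-u}$. Then
$n(\mu_u)=(1+o(1))e^{-u}$, and every weak limit point of $\mu_u$ is a mixture of
the measures $\nu_{c,\phi}$, with $c\in\{A,B,C\}$ and $0\le\phi\le1$.
\end{theorem}

A plaquette flip in a columnar state creates four ends, so a gas of such flips
would only give a correction of order $e^{-2u}$. We will also see that
Eq.~(\ref{free}) and the conclusions on equilibrium states hold in the
anisotropic model when $0\le u-v=o(e^{-u/2})$.

\section{\label{moves}Hopping of columns and the lower bound}

{\it Elementary moves --- }
Let $\gamma$ be a pure or stripe state and $\sigma$ one of its steps. Up to
symmetry, $\sigma$ is an $\sL$ step of an $A$-stack with upper dimer
$\{(0,0),(1,0)\}$. A \emph{move} at $\sigma$ inserts the straight $B$-stack
$\{(-j,j),(-j,j+1)\}$, $j=0,1,\dots$, and pushes $A$-stacks to the right. It is
defined in three mutually exclusive cases.

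\emph{Bubble.} The state $\gamma$ is pure and reads $\sL^k\sR\sR$ from $\sigma$
upward. In the stack of $\sigma$ and in all stacks to its right, this word is
replaced by $\sR\sR\sL^k$. The new stack has $k$ dimers.

\emph{Hop.} The state $\gamma$ is a stripe state whose columns read $A^kB$ from
$\sigma$ to the right. In each of the $k$ $A$-stacks, the two steps starting from
row $-1$ become $\sR\sR$, which carries the stack into the next column. The old
$B$-stack ends in row $0$, and the columns above read $BA^k$.

\emph{Source.} The word from $\sigma$ upward is $\sL^\infty$ and all stacks to the
right have color $A$. In these stacks and in that of $\sigma$, the two steps
starting from row $-1$ become $\sR\sR$.

We use the same names for the resulting coverings. A source has one end, which
is positive; its inverse is called a \emph{sink}. Bubbles and hops have one end of
each sign, whatever the value of $k\ge1$. Inversion maps a bubble or hop to
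another one of the same kind, whose initial word is the final word of the first
read backward. Moves with $k=1$ are \emph{unit moves}.

Each step admits at most one move. The first step of a word $\sL\sR\sL$ admits
none. We call it, and its images under symmetry, \emph{blocked}.

{\it Lower bound --- }
We treat the anisotropic model at the same time. Put $\delta=u-v\ge0$, and give
an extra factor $e^{-\delta}$ to every step other than the $\sL$ steps of
$A$-stacks, which we take to be the square plaquettes.

Consider a ring of $M$ columns along $f_C$, of which a fraction $\phi$ have color
$B$, and divide it into layers of $h$ rows. In each layer, let every $B$-column
either stay or hop over some of the $d$ consecutive $A$-columns on its left, in
any of the first $h-1$ rows. Hops in one layer use disjoint sets of columns, and
hops in different layers are at least two rows apart. Each hop therefore costs
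exactly two ends, and distinct choices give distinct coverings.

Leave aside the factors $e^{-\delta}$ of the $B$-steps. The transfer matrix of one
layer then has, at the color word $w$, the row sum
\begin{equation}
q(w)=\prod_{B\text{-columns}}\Big(1+(h-1)t\sum_{k=1}^{d}e^{-2\delta k}\Big).
\end{equation}
Its column sum is the same product with the $A$-columns counted on the right of
each $B$-column, so it also equals $q(w)$. Dividing the rows by $q$ gives a Markov
chain with stationary law $\pi\propto q$. By Jensen's inequality, the total weight
of $n$ layers is at least $\exp(n\langle\ln q\rangle_\pi)$. Moreover
$\langle\ln q\rangle_\pi$ is at least the uniform average of $\ln q$, because $q$
and $\ln q$ are positively correlated.

Under the uniform law, $d$ becomes geometric with mean $(1-\phi)/\phi$ as
$M\to\infty$. A column has two sites per row, so
\begin{equation}
\psi\ge\frac{\phi}{2h}\Big\langle\ln\Big(1+(h-1)t\sum_{k=1}^de^{-2\delta k}\Big)
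\Big\rangle-\frac{\delta\phi}2 .
\end{equation}
With $\phi=t^{1/2}$, $h=\lceil t^{-1/4}\rceil$ and $\ln(1+x)\ge x-x^2/2$, this gives
\begin{equation}\label{lower}
\psi\ge\frac t2\Big(1-O\big(t^{1/4}+\delta t^{-1/2}\big)\Big).
\end{equation}

Turning on $\delta$ only lowers the weights. For $\delta=o(t^{1/2})$, the
equilibrium states of the anisotropic model therefore satisfy the hypothesis of
Theorem~\ref{main}, and Eq.~(\ref{free}) carries over. From now on $\delta=0$.

\section{\label{tame}Coverings with at most two ends}

We now show that, apart from controlled exceptions, a ground state can only be
left by a move. Call a covering of the plane \emph{tame} if it has at most two
ends and some color, say $C$, has no through-stack.

{\it Gaps --- }
The through-stacks of a tame covering are ordered from left to right. The region
between two consecutive ones, its \emph{walls}, is a \emph{gap}. At most two gaps
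contain sites; the others are \emph{empty}. The through-stacks to the left, or to
the right, of all nonempty gaps are called \emph{outer}. Two stacks cover only
$O(r)$ sites of a disc of radius $r$. Hence there are infinitely many outer stacks
on each side, and the width of every gap is bounded by an absolute constant.

\begin{lemma}\label{walls}
(a) The walls of an empty gap are translates of each other, or they have different
colors and no jogs.

(b) If one through-stack has finitely many jogs, all do. If through-stacks of both
colors occur, the number of jogs of each is bounded by an absolute constant.

(c) Let all through-stacks have color $A$. If one of them has no jogs below some
row, or if a $B$-stack is infinite downward, then below some row no
through-stack has a jog.
\end{lemma}

\pf Part (a) is clear for walls of equal color. Otherwise, using symmetry and
inversion, suppose that the left wall has color $A$ and has the jog
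$\{(-2,0),(-1,0)\}$, $\{(-2,1),(-1,1)\}$. The site $(0,0)$ belongs to the right
wall. Its $B$-dimer has $(-1,0)$ or $(-1,1)$ as an apex, so this wall has an end,
a contradiction.

The walls of any gap stay at bounded distance and drift monotonically. If they
have the same color, their numbers of jogs along any common stretch differ by
$O(1)$. If not, both numbers are $O(1)$. By (a), empty gaps do not change the number
of jogs, which proves (b). The same comparison applies to a $B$-stack and the walls
of its gap. It proves (c), since at most three distinct words occur.\epf

In particular, a tame covering without ends is a pure or stripe state. A tame
covering is \emph{striped} along $f_C$ if its through-stacks have colors $A$ or $B$
and finitely many jogs.

\begin{lemma}\label{gap}
Let a gap with walls of color $A$ contain a single stack, with $k\le\infty$ dimers.
Up to the reflection exchanging $B$ and $C$, this is a straight $B$-stack along
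$f_C$. Alongside it the left wall reads $\sL^k\sR\sR$ and the right wall
$\sR\sR\sL^k$, one pair $\sR\sR$ being absent if $k=\infty$.
\end{lemma}

\pf The stack has an end, whose apex lies in the gap or on a wall, so its color
is not $A$. Let it be $B$, with $b_j$ dimers between rows $j$ and $j+1$. In row $j$
the gap consists of the lower sites of these dimers, followed on the right by the
upper sites of the previous $b_{j-1}$ dimers. If $b_j\ge1$, then from row $j$ to
row $j+1$ the coordinate $i$ changes by $-b_{j+1}$ on the left wall and by
$-b_{j-1}$ on the right wall. The allowed changes are $-1$ (step $\sL$) and $0$
(step $\sR$). Also, the width changes by at most one per row. The gap opens with
the steps $\sL$ on the left and $\sR$ on the right, and closes with the opposite
pair. Thus every nonzero $b_j$ equals $1$, and the words follow.\epf

A wall without jogs can be replaced by the straight stack of the other color on
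the same sites. Up to symmetry, Lemma~\ref{gap} therefore applies unless the walls
have different colors and both have jogs.

This classifies the tame coverings with one end. If Lemma~\ref{gap} applies,
Lemma~\ref{walls}(a) shows that the covering is a source or a sink. Otherwise we
call it a \emph{dislocation}. In that case the half-infinite stack is not of color
$C$, since it would cross a wall. The width of the gap changes in total by two
lines, so each wall has exactly one jog. All stacks on one side are translates of
the $A$-wall, and all those on the other side are translates of the $B$-wall.
Within distance $10$ of its end, a source or sink shows both of its colors and a
through-stack with two jogs. It cannot coincide there with a dislocation.

{\it An order on the sites --- }
Fix a large absolute constant $s_0$. In any covering, call a point $x$ of the plane
\emph{$a$-rich} if more than half of the sites of $D(x,s_0)$ have color $a$. Call
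it \emph{$a$-straight} if more than half belong to dimers with two steps parallel
to $f_a$. An oriented segment is \emph{admissible} if, for some $a$, its direction
is within $1^\circ$ of $f_a$ and its points are either all $a$-rich or all
$a$-straight. An admissible path is a finite chain of such segments.

\begin{lemma}\label{cycle}
No covering has a closed admissible path.
\end{lemma}

\pf Such a path would contain a simple closed one. No point is both $a$-rich and
$a$-straight, both $a$-rich and $b$-rich, or both $a$-straight and $b$-straight.
At a vertex of the path, the letter $a$ thus changes exactly when the type (rich
or straight) changes. So the number of changes is even. On the other hand, the
exterior angles of a simple polygon add up to $\pm360^\circ$. The deviations from
the directions $f_a$ cancel in this sum, and each change of letter contributes
$\pm120^\circ$. So the number of changes is odd.\epf

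We say that $\xi'$ \emph{has the past of} $\xi$ if the two coverings agree at every
site from which a path, admissible for $\xi$, leads to the origin. When all
through-stacks have color $a$, a half-infinite $b$-stack is \emph{outgoing} if it
runs to infinity in the sense of $+f_c$, and \emph{incoming} otherwise.

\begin{lemma}\label{past}
Let $\xi,\xi'$ be tame and let $\xi'$ have the past of $\xi$. Up to symmetry, one
of the following holds.

(I) Neither is striped, and all their through-stacks have color $A$. Their stacks
far to the left coincide, and their incoming stacks coincide outside a bounded
region.

(II) Both are striped along $f_C$, and far down they have the same sequence of
straight columns. If this sequence is eventually $A$ on the left, their stacks
far to the left coincide. If it is eventually $B$ on the right, their stacks far
to the right coincide.
\end{lemma}

\pf Let $K_a$ denote a sufficiently distant part of the cone of half-angle
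$0.5^\circ$ around $-f_a$. If the whole plane is $a$-rich, or $a$-straight, for
$\xi$, the coverings agree on $K_a$. Suppose in addition that a half-plane with
boundary parallel to $f_a$ contains $K_b$ and is $b$-rich or $b$-straight. Choose
in it a point from which the origin is seen within $1^\circ$ of the direction
$f_a$. Joining $K_b$ to this point shows agreement on $K_b$.

For $s_0$ large, Lemma~\ref{walls} now gives the following. If all through-stacks
of $\xi$ have color $A$, the plane is $A$-rich. There is agreement on $K_A$, and
also on $K_C$ when they have no jogs below some row. If $A$ and $B$ both occur, the
plane is $C$-straight. There is agreement on $K_C$, and also on $K_A$ when the
stacks far to the left have color $A$. The mirror images of these statements
hold as well.

Every row meets $K_A$ in a half-line. So if the stacks far to the left have color
$A$, agreement on $K_A$ makes them coincide.

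If $\xi$ is not striped, its through-stacks have one color, say $A$, and contain
infinitely many $\sL$ and infinitely many $\sR$. The same then holds for $\xi'$. An
incoming $B$-stack in either covering gives agreement on $K_C$ by
Lemma~\ref{walls}(c), and it eventually lies in $K_C$. Incoming $C$-stacks are
treated by reflection. This is (I).

If $\xi$ is striped along $f_C$, agreement on $K_C$ gives the same columns far
down, and the statements on the two sides follow. Finally $\xi'$ is striped by
Lemma~\ref{walls}(b): either it has through-stacks of both colors, or it shares
its far left or far right stacks with $\xi$.\epf

Call a covering with exactly two ends \emph{emitting} if one of the following
holds:
\begin{itemize}
\item for some color $a$, every stack of another color is half-infinite and
outgoing;
\item only two colors occur and both ends are positive.
\end{itemize}
Bubbles and hops are not emitting. Neither is the inverse of an emitting covering.
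Indeed, inversion turns outgoing stacks into incoming ones, and an emitting
covering with two colors always has a positive end.

\begin{proposition}\label{rigid}
Let $\xi,\xi'$ be tame and let $\xi'$ have the past of $\xi$.

(a) If neither has an end, or if both are sinks, then $\xi=\xi'$.

(b) Suppose that one of them, $\gamma$, has no end, and the other, $\zeta$, has at
least one. Then $\zeta$ is obtained from $\gamma$ by a move, or is emitting, or is a
dislocation with a positive end. In the last case $\gamma$ is a stripe state with a
single change of color, which passes within distance $10$ of the end.
\end{proposition}

\pf (a) The data of Lemma~\ref{past} determine a pure or stripe state. In a sink
whose incoming stack has color $B$ and direction $f_C$, the left outer stacks are
$A$-stacks with jogs. In case (II) this distinguishes it from its mirror image,
whose left outer stacks are straight or of color $B$. In both cases, therefore, the
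two sinks have the same left outer stacks and the same incoming stack far away.
Lemma~\ref{gap} fixes the place where this stack ends and the shape of the right
wall. The remaining stacks are translates of that wall, or straight stacks whose
colors are read far down.

(b) First suppose that (I) holds, or that (II) holds and $\gamma$ has jogs. Up to
symmetry $\gamma$ is pure of color $A$. Then $\zeta$ has only $A$ through-stacks,
shares its left outer stacks with $\gamma$, and has no incoming stack. If it has
one end, or a finite stack, Lemma~\ref{gap} shows that it is a source or a bubble
over $\gamma$. Otherwise it is emitting.

Now suppose that (II) holds and $\gamma$ has no jogs. By Lemmas~\ref{walls}(a)
and~\ref{past}, the left outer stacks of $\zeta$ are straight or of color $B$, and
the right outer stacks are straight or of color $A$. So the distance between the
two groups does not decrease upward.

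A finite stack would use both ends and would lie in a gap that opens and closes,
which is now impossible. An infinite $C$-stack would cross the through-stacks.
Hence only the colors $A$ and $B$ occur. The total increase of the distance is
$2(n_+-n_-)$ lines, where $n_\pm$ counts the ends of each sign, so $n_+\ge n_-$.

If $(n_+,n_-)=(2,0)$, then $\zeta$ is emitting. If $(n_+,n_-)=(1,0)$, it is a source
or a dislocation, and its columns far down are those of $\gamma$. This gives the
claim.

If $(n_+,n_-)=(1,1)$, all outer stacks are straight. Were the two ends in one gap,
this gap would be a column covered by $A$- and $B$-dimers. The available bonds of a
column form a path, whose only two coverings have no ends. So there are two
nonempty gaps. Their inner walls have jogs, so the stacks between the gaps are
translates of each other, say of color $A$. Lemma~\ref{gap}, applied to each gap,
shows that $\zeta$ is a hop over $\gamma$.\epf

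{\it Finite version --- }
Let $m$ be the absolute constant of Lemma~\ref{forks} in the Appendix. A point $y$
is a \emph{fork at scale} $s$ if more than $m$ stacks of each color meet $D(y,s)$.

\begin{lemma}\label{finite}
For all $\rho,r$ there is $\cR=\cR(\rho,r)\ge\rho+r$ with the following property.
Suppose that $\omega$ and $\omega'$ each have at most two ends in $D(y,\cR)$, all
lying in $D(y,\rho)$, and that the site $y$ is a fork at scale $\cR$ for neither.
Suppose that no $\omega$-admissible path in $D(y,\cR)$ leads to $y$ from a site
where they differ. Then $\omega,\omega'$ agree on $D(y,\rho+r)$ with tame coverings
$\xi,\xi'$ that have no ends outside $D(y,\rho)$, and $\xi'$ has the past of $\xi$
with $y$ as origin.
\end{lemma}

\pf Otherwise take counterexamples with $y=0$ and $\cR\to\infty$, and extract a
locally convergent subsequence. Each limit has at most two ends, and at most $m$
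stacks of some color. It is tame by the remark after Lemma~\ref{wedge}. Admissibility
of a path is a local condition, so the second limit has the past of the first. The
limits serve as $\xi,\xi'$ for all late terms, a contradiction.\epf

\section{\label{upper}Upper bound on the free energy}

We prove a bound that contains a free parameter, for use in Sec.~\ref{select}.
Let $g$ be a translation-invariant function of unit moves that changes sign under
inversion and depends only on the initial state within a fixed distance $r_0\ge10$
of the step. Set $g=0$ on other moves. For a step $\sigma$ of any covering, let
$g(\sigma)$ be this value if the covering agrees on $D(\sigma,r_0)$ with a pure or
stripe state having a unit move at $\sigma$, and $0$ otherwise. Let $G(\mu)$ be the
mean, per site, of
$$\sum_{\sigma\ \text{not blocked}}e^{g(\sigma)} .$$

\begin{proposition}\label{bound}
As $t\to0$, uniformly over translation- and inversion-invariant $\mu$,
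\begin{equation}\label{ub}
\psi_u(\mu)\le t\,\big(G(\mu)+o(1)\big).
\end{equation}
\end{proposition}

The proof is a form of Kraft's inequality. We mark possible defects independently
at random, and show that one marking is compatible with at most one covering once
some exceptional regions are given. Fix a small $\varepsilon>0$ and put
$t'=te^{4\varepsilon}$. The constants below depend on $\varepsilon$ and $g$ but not
on $t$.

{\it Events and their weights --- }
We use lengths $\rho_1<\rho_2<r<r_1\le r_*\le s<r_2$, chosen in this order. The
first two are
$$\rho_1=\cR(1,10),\qquad \rho_2=\cR(\rho_1,10).$$
The length $r\ge3\rho_2+r_0$ is specified later, and $r_1=\cR(\rho_2,2r)+\rho_2$.

Link two ends if they are within distance $r_2$. Ends in components of size at
least three are \emph{crowded}. A component made of two ends within distance $r_1$
is a \emph{pair}. Every remaining end is a \emph{single}.

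An \emph{event} specifies the position of a single and the dimers within distance
$2\rho_2$ of it, or the position of a pair and the dimers within distance $r_*$ of
its ends. It \emph{occurs} in a covering that has this single or pair with this
pattern. A single event is \emph{regular} if its pattern arises in a source or a
sink.

For given ends, the bubbles and hops, the emitting coverings, and the inverses of
emitting coverings form three disjoint compact sets. (Stacks are directed, so
whether a given dimer belongs to the stack of a given end is a local question.) We
take $r_*$ so large that the three sets give different events. Finally we take
$s\ge\cR(\rho_1+r_1,3r_*)$ large enough for Lemma~\ref{forks}, and $r_2=\kappa s$ as
in that lemma.

With a constant $K$ chosen below, the weight $p(X)$ of an event $X$ is
\begin{center}
\begin{tabular}{lc}
\hline
regular positive single & $t'$\\
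regular negative single & $1$\\
irregular positive single & $Kt'$\\
irregular negative single & $1/K$\\
pair from a bubble or hop & $t'e^{g}$\\
pair from an emitting covering & $t'^{3/2}$\\
any other pair & $t'^{1/2}$\\
\hline
\end{tabular}
\end{center}
If $X$ has $|X|$ ends and $\bar X$ is its inverse, then
\begin{equation}\label{gauge}
p(X)\,p(\bar X)\ge t'^{\,|X|}.
\end{equation}
All events other than regular negative singles are called \emph{recorded}.

{\it Tests --- }
A covering $\omega$ \emph{tests} the following recorded events.
\begin{enumerate}
\item Every irregular negative single within distance $2\rho_2$ of an end of
$\omega$.
\item Every other recorded event within distance $2r_2$ of an end of $\omega$.
\item Every pair from an emitting covering.
\item Every irregular positive single within distance $20$ of a site $z$ such that,
on $D(z,r)$, $\omega$ is a stripe state with a single change of color, located at $z$.
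\item At each step $\sigma$, the event of a source at $\sigma$, if $\omega$ agrees on
$D(\sigma,r)$ with a state admitting that move. Also the event of a bubble or hop at
$\sigma$ with ends within distance $r_1$, if $\omega$ agrees on $D(\sigma,2r_*+10)$
with a state admitting that move.
\end{enumerate}
In particular, $\omega$ tests the recorded events that occur in it.

We now bound the total weight of the tests. Choose $K$, depending on $\rho_2$, so
that rule~1 contributes at most $\varepsilon$ per end. Rule~2 contributes $O(t^{1/2})$
per end, and rule~3 contributes $O(t^{3/2})$ per site. The sites $z$ of rule~4 have
density $O(1/r)$. We take $r$ so large, given $K$ and $\rho_2$, that this rule
contributes at most $\varepsilon t$ per site.

Rule~5 gives nothing at a blocked step, and at most one event of each of its two
kinds at any other step. Both kinds are present only if the ends of the bubble or hop
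are at a distance in $(r/2,r_1]$. Consider $\lceil1/\varepsilon\rceil$ choices of $r$
for which these intervals are disjoint. A step of a given covering is counted twice
for at most one choice. Given $\mu$, we may thus pick a choice for which such steps
have density at most $\varepsilon$. As there are finitely many choices, all error
terms remain uniform in $\mu$. For small $t$, the mean tested weight per site is then
at most
\begin{equation}\label{tests}
t'\big(G(\mu)+3\varepsilon\big)+2\varepsilon\,n(\mu).
\end{equation}

{\it Classes --- }
Let $\Lambda$ be a box of side $\ell$, and fix an extension to the plane of each
pattern on $\Lambda$. By Lemma~\ref{forks}, its $J$ crowded ends and its forks at
scale $s$ are covered by at most $\frac25J+O(\ell)$ discs of radius $5r_2$ centered
at sites. Choose such discs. The \emph{class} of the pattern consists of their
centers, the dimers within distance $10r_2$ of the centers, and the dimers within
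distance $20r_2$ of the boundary.

Let $n_3$ be the density of crowded ends under $\mu$. As $\ell\to\infty$, the entropy
of the class per site is at most $d\ln(\mathrm{const}/d)$ for some density of centers
$d\le\frac25n_3$. The maximum over $d$ of
$d\ln(\mathrm{const}/d)-\frac54d\ln(1/t')$ is $O(t^{5/4})$. The entropy of the class
per site is therefore at most
\begin{equation}\label{class}
\frac{n_3}2\ln\frac1{t'}+O(t^{5/4}).
\end{equation}

{\it Markings --- }
Mark each recorded event $X$ lying farther than $10r_2$ from the boundary,
independently, with probability $p(X)/(1+p(X))$. A pattern is \emph{compatible} with
the marking if, among those of these events that it tests, exactly the ones occurring
in it are marked.

\begin{lemma}\label{unique}
A marking is compatible with at most one pattern of each class.
\end{lemma}

\pf Let $\omega\ne\omega'$ be compatible and of the same class. By Lemma~\ref{cycle},
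there is a site $y\in\Lambda$ where they differ and to which no $\omega$-admissible
path leads from any such site. It lies far from the boundary, and far from the
crowded ends and forks of both coverings. Lemma~\ref{finite} can thus be used at $y$
whenever its condition on the ends holds. We also use the following observation.

$(*)$ A recorded event that covers $y$ and occurs in one covering is not tested by
the other. Otherwise it would be marked, hence occur in both, and the coverings would
agree at $y$.

If neither covering has an end in $D(y,\rho_1)$, Lemma~\ref{finite} and
Proposition~\ref{rigid}(a) give agreement at $y$. So one of them, $\omega_1$, has
such an end. It belongs to an event $X$ that covers $y$. Call the other covering
$\omega_2$.

Suppose that $X$ is a negative single. Then $\omega_2$ has an end in $D(y,\rho_2)$,
since otherwise Lemma~\ref{finite} would contradict Proposition~\ref{rigid}(b). The
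event $X'$ of this end also covers $y$. By $(*)$ and rules 1 and~2, neither $X$ nor
$X'$ is recorded, so both are regular negative singles. Apply Lemma~\ref{finite} with
parameters $(\rho_2,2r)$. The two tame coverings have one end each, and are sinks
because the patterns are regular. Proposition~\ref{rigid}(a) gives agreement at $y$,
a contradiction.

Suppose that $X$ is a positive single or a pair. By $(*)$ and rule~2, $\omega_2$ has no
end in $D(y,r_2)$. Apply Lemma~\ref{finite} with parameters $(\rho_2,2r)$ for a single,
or $(\rho_1+r_1,3r_*)$ for a pair. By Proposition~\ref{rigid}(b), $X$ comes from a
move, from an emitting covering or from a dislocation. In these three cases
$\omega_2$ tests $X$ by rule 5, 3 or 4 respectively. This contradicts $(*)$.\epf

{\it Proof of Proposition~\ref{bound} --- }
Let $Q(\omega)$ be the probability that the marking is compatible with $\omega$. Then
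$$-\ln Q(\omega)\le\sum_{X\text{ occurs}}\ln\frac1{p(X)}+\sum_{X\text{ tested}}p(X).$$
By Lemma~\ref{unique}, the sum of $Q$ over a class is at most $1$. Hence the entropy of
the pattern, given its class, is at most the $\mu$-average of $-\ln Q$.

By inversion invariance and Eq.~(\ref{gauge}), the first sum has mean at most
$\frac12(n(\mu)-n_3)\ln(1/t')$ per site. We add Eqs.~(\ref{tests}) and~(\ref{class})
and use $\frac12\ln(1/t')=\frac u2-2\varepsilon$. This gives
$$S(\mu)\le\frac u2\,n(\mu)+t'\big(G(\mu)+3\varepsilon\big)+O(t^{5/4}).$$
Since $G$ is bounded and $\varepsilon$ is arbitrary, Eq.~(\ref{ub}) follows.\epf

\section{\label{select}Selection of straight columns}

We can now prove Theorem~\ref{main}. Entropy is affine, so averaging a measure with
its inverse does not change $\psi_u$.

{\it Free energy and density of ends --- }
Steps have density at most $\frac12$. Proposition~\ref{bound} with $g=0$ and
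Eq.~(\ref{lower}) therefore give Eq.~(\ref{free}). For fixed real $x$ we have
$$\psi(u+x)\ge\psi_u(\mu_u)-\frac x2\,n(\mu_u).$$
It follows that $x\,n(\mu_u)/t\ge1-e^{-x}-o(1)$. Letting $x$ tend to $0$ from both
sides gives $n(\mu_u)/t\to1$.

{\it Balance relations --- }
Let $\nu$ be a limit point of $\mu_u$, and let $\tilde\nu$ be its average with its
inverse. Both are carried by coverings without ends. By the remark after
Lemma~\ref{wedge}, these are almost surely tame, hence pure or stripe states. Since
$G$ is the mean of a local function, Proposition~\ref{bound} gives
\begin{equation}\label{sat}
G(\tilde\nu)\ge\tfrac12\qquad\text{for every }g .
\end{equation}

Write $[w]$ for the density, under $\tilde\nu$, of the places where the word $w$ is
read. Words in $\sL,\sR$ are read upward along an $A$-stack, and words in $A,B$ across
stripes along $f_C$. Inversion invariance means that reversing $w$ does not change
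$[w]$. With $g=0$, Eq.~(\ref{sat}) says that no step is blocked, so
\begin{equation}\label{iso}
[\sL\sR\sL]=[\sR\sL\sR]=0 .
\end{equation}

Next consider a unit move that changes a finite word $w$ into $w'$ at a specified
position. Let $g$ be $\lambda$ times the difference between the indicator of such
moves and the indicator of their inverses. The initial word of an inverse is $w'$
reversed. Now $G(\tilde\nu)=\frac12$ at $\lambda=0$, so by Eq.~(\ref{sat}) its
derivative vanishes there. This means $[w]=[w']$. For all words $x,y$ we obtain
\begin{eqnarray}
[x\,\sL\sR\sR\,y]&=&[x\,\sR\sR\sL\,y],\label{b1}\\
{}[x\,\sL\sL\sR\,y]&=&[x\,\sR\sL\sL\,y],\label{b2}\\
{}[x\,AB\,y]&=&[x\,BA\,y].\label{b3}
\end{eqnarray}
Equation~(\ref{b2}) comes from the bubbles of color $C$.

{\it The stacks are straight --- }
By Eq.~(\ref{iso}), almost every occurrence of $\sL\sR$ lies inside $\sL\sL\sR\sR$.
Equations~(\ref{iso})--(\ref{b2}) give
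\begin{eqnarray*}
[\sL\sL\sR\sR\sR]&=&[\sL\sR\sR\sL\sR]=0,\\
{}[\sL\sL\sR\sR\sL]&=&[\sR\sL\sL\sR\sL]=0 .
\end{eqnarray*}
Hence $[\sL\sR]=[\sR\sL]=0$. The same holds for the other colors, so $\tilde\nu$ is
carried by stripe states.

{\it The colors are exchangeable --- }
By Eq.~(\ref{b3}), the law of the colors of the columns along $f_C$ is invariant under
adjacent transpositions. By de Finetti's theorem it is a mixture of independent
identically distributed sequences. The same applies along $f_A$ and $f_B$, so
$\tilde\nu$ is a mixture of the ergodic measures $\nu_{c,\phi}$. Since $\nu$ is
translation invariant and $\nu\le2\tilde\nu$, it is such a mixture too. This completes
the proof.\epf

\section{\label{concl}Conclusions}

We have proved that thermal fluctuations lift the line-shifting degeneracy of the
isotropic triangular dimer model, and we have computed the leading term of the free
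energy that they generate. Each doubly occupied plaquette can launch at most one
elementary move, of weight $e^{-u}$. Straight columns use almost all of these
opportunities, whereas bent stacks lose a finite fraction of them.

The selected family differs from the one that prevails on a cylinder of fixed width
$L$ as $T\to0$. There the line shifts contribute an entropy $(\ln2)/L$ per site, which
exceeds the bulk term $e^{-u}/2$ unless $L$ is at least of order $e^u$. This suggests,
without proving it, that the peaks observed in Ref.~\cite{TPAP} may reflect a
finite-size crossover near $u\approx\ln L$.

Two questions remain open. The first is the value of $\phi$; the twelve columnar states
correspond to $\phi=0$ and $\phi=1$. When $B$-columns are rare, each hop bends about
$1/\phi$ stacks. Heuristically this costs a free energy of order $e^{-2u}/\phi$, which
would favor mixed columns over the columnar states. Such a term lies below the accuracy
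of our bounds. The second question is whether the stripe order persists at positive
temperature and, if so, through what kind of transition it melts.

\appendix
\section*{Appendix: Meeting points of three colors}

\subsection{Three wedges}

\begin{lemma}\label{wedge}
There are absolute constants $\kappa_0,\kappa_1\ge1$ with the following property. Let
$\rho\ge s\ge1$, and let three stacks of different colors meet $D(y,s)$ and have no end
in $D(y,\kappa_1\rho)$. For a suitable common sign, let $W_a$ be the wedge at $y$ spanned
by $\pm f_b$ and $\pm f_c$. Then every $a$-stack with no end in $D(y,\kappa_1\rho)$
stays, inside $D(y,\rho)$, within distance $\kappa_0s$ of $W_a$.
\end{lemma}

\pf Call the stacks $P_A,P_B,P_C$ and put $y=0$. If $P_A$ is to the left of $P_B$, they
drift toward each other going upward, so both stay within $O(s)$ of the ray along
$+f_C$. Otherwise both follow the ray along $-f_C$. In the same way each pair $P_a,P_b$
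follows one of the rays along $\pm f_c$. The upper half of $P_A$ cannot follow both
$f_C$ and $-f_B$, and its lower half cannot follow both $-f_C$ and $f_B$. So the signs
of $f_B$ and $f_C$ agree, and by symmetry all three signs agree. By inversion we may
take them positive. Each $P_a$ then runs within $O(s)$ of the boundary of $W_a$.

Suppose that an $A$-stack passes, inside $D(0,\rho)$, a large multiple of $s$ to the
right of the line $\mathbb Rf_C$. Going upward it drifts to the right and gets deep into
$W_B$. Going downward it reaches rows far below $W_B$. Both happen within distance
$O(\rho)$, so the stack crosses $P_B$, which is impossible. The mirror argument applies
to $\mathbb Rf_B$ and $P_C$. The half-planes to the left of these two lines intersect
in $W_A$.\epf

{\it Remark --- }
Suppose that a covering with at most two ends has through-stacks of all three colors.
By Lemma~\ref{wedge}, each color fills a wedge, apart from at most two stacks and a
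boundary layer. Each color thus has infinitely many stacks. Moreover, for large $s$
the set of sites within distance $s$ of through-stacks of all three colors is finite
and nonempty. This has probability zero under any translation-invariant measure.

\subsection{Counting forks}

A fork need not be close to any end. However, all isolated forks have the same
topological charge, which must be compensated in regions containing many ends.

\begin{lemma}\label{forks}
There are absolute constants $m,\kappa\ge2$ such that the following holds for all large
$s$, with $r_2=\kappa s$. In a box of side $\ell$ containing $J$ crowded ends, these ends
and the forks at scale $s$ are covered by at most $\frac25J+O(\ell)$ discs of radius
$5r_2$ centered at sites.
\end{lemma}

\pf Choose a maximal family of disjoint connected triples of crowded ends. Every
crowded end is within two links of one of them. So $J/3+O(\ell)$ discs cover the crowded
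ends.

Call a fork $y$ \emph{light} if $D(y,100\kappa_0\kappa_1s)$ contains at most $m$ ends,
and \emph{heavy} otherwise. At a light fork, Lemma~\ref{wedge} applies with
$\rho=100\kappa_0s$. Inside $D(y,90\kappa_0s)$, a disc of radius $s$ that meets more than
$m$ stacks of color $a$ then has its center within $(\kappa_0+1)s$ of $W_a$. In
particular no fork lies at a distance between $10\kappa_0s$ and $90\kappa_0s$ from $y$.
The light forks are therefore covered by disjoint discs of radius $20\kappa_0s$ centered
at light forks. Let $F$ be their number.

Take a triangular grid of mesh $s/10$. Give each vertex $z$ a color that has more than
$m$ stacks meeting $D(z,s/10)$; one exists when $s$ is large. The vertices of a
three-colored grid triangle are forks. Around each of the $F$ discs, the grid colors wind
once through the wedges $W_B,W_A,W_C$, in the same sense for both signs in
Lemma~\ref{wedge}.

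By the signed form of Sperner's lemma, the winding number along a contour equals the
signed number of three-colored triangles inside it. The winding number along the boundary
of the box is $O(\ell)$. So at least $F-O(\ell)$ three-colored triangles lie outside the
$F$ discs, and their vertices are heavy forks. If $H$ is the number of grid vertices
within distance $s$ of a heavy fork, then $F\le6H+O(\ell)$, and $H$ discs cover the heavy
forks.

Each of these $H$ vertices has more than $m$ ends within distance
$(100\kappa_0\kappa_1+1)s$. These ends are crowded if $\kappa=2(100\kappa_0\kappa_1+1)$.
Each end is counted by at most $\kappa_2$ vertices, where $\kappa_2$ is absolute and does
not depend on $m$. Thus $F+H\le7\kappa_2J/m+O(\ell)$. We take $m\ge105\kappa_2$ and use
$\frac13+\frac1{15}=\frac25$.\epf

\end{document}
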